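# Exact lower bounds for probabilistic loops from a single certificate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The guard-strengthening rule of Feng et al. proves lower bounds on weakest preexpectations of possibly divergent loops. We turn it into an exactly complete rule. A certificate consists of two or three functions on the state space that satisfy a one-step inequality. For every probabilistic loop on any measurable state space, and every initial state, one certificate proves the exact value, even when that value is infinite. For finite values the same holds with demonic nondeterminism. In the remaining cases, namely demonic choice with infinite values and angelic choice, we show that no finite-dimensional linear template of this kind is complete.

## 1. Introduction

The weakest preexpectation of `while (φ) {C}` with respect to $f\ge0$ is the least fixed point $g$ of
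$$\Phi(h)=[\neg\varphi]\,f+[\varphi]\,\mathrm{wp}[C](h).\tag{1}$$
Upper bounds have a complete rule: $\Phi(u)\le u$ implies $g\le u$, and $u=g$ is allowed. The dual rule for lower bounds is unsound.

### Previous results

Hark et al. [1] repair the dual rule by assuming almost-sure termination (AST) and uniform integrability. Feng, Chen, Su, Kaminski, Katoen and Zhan [2] reach divergent loops by *guard strengthening*. If $\varphi'\Rightarrow\varphi$, a lower bound for `while (φ′) {C}` with respect to $[\neg\varphi]f$ is a lower bound on $g$. In examples they obtain exact values as limits of simple families such as $1-n/M$. They do not show that such families exist in general, and they ask which loops have strengthenings that meet their AST criterion.

The strongest further results are of three kinds.

* **Completeness up to $\varepsilon$.** The rules of [3, 4] for termination probabilities, and of [5] for $\omega$-regular properties, prove a bound $p$ by a separate certificate for each $p-1/n$. The rule of Majumdar and Sathiyanarayana [4] covers discrete programs with demonic choice.
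* **One certificate, without completeness.** Kura, Unno and Tsukada [6] prove exact bounds for many unbounded expectations with one certificate. They note that their rule is incomplete and cannot directly establish the lower bound $\infty$.
* **Markov chains with finite values.** AST has complete certificates on countable state spaces [4] and, for each initial state, on standard Borel spaces [7]. Kordabad, Majumdar, Sathiyanarayana and Soudjani [8] use a Doob transform to reduce $P^nw\to0$, for a finite superharmonic $w$ of a countable chain, to AST. Applied to $w=g$, their argument certifies finite values exactly. We therefore regard the existence of *some* complete rule for finite values without nondeterminism as known. Nondeterminism and infinite total values are not treated there.

### What is new

We show that the two fixed families
$$(I-W/M)^+\qquad\text{and}\qquad[N\le M]\,(MH-W)^+\qquad(M=1,2,\dots)$$
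suffice. Here $I,W,H,N$ are functions of the state alone. We also determine when any such template can be complete.

| Nondeterminism | Finite values | Infinite values |
|---|---|---|
| none | complete (Theorem 2a) | complete (Theorem 2b) |
| demonic | complete (Theorem 2a) | no finite template (Theorem 3) |
| angelic | no finite template (Theorem 3) | no finite template (Theorem 3) |

In the upper left cell only the form of the rule is new. To our knowledge, the other five cells are new results. The first row covers the whole setting of [2], including continuous sampling, nested loops and $[0,\infty]$-valued postexpectations. It removes both limitations of [6] quoted above. The second row replaces the infinite family of certificates in [4] by one, and allows continuous sampling and unbounded expectations. Proposition 7 answers the question of [2] for every loop whose body is AST.

Completeness up to $\varepsilon$ holds in all six cells (Lemma 6a), so the positive results are not formal consequences of it. Our completeness is semantic: we construct measurable functions and make no claim about synthesizing them.

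Several ingredients are classical. Subtracting a small multiple of an auxiliary function is the Phragmén–Lindelöf device. Building that function by summing errors along a fast subsequence follows Mertens, Samuel-Cahn and Zamir [9]; see also [4]. Our strict subinvariants are additive relatives of $\gamma$-scaled submartingales [10]. The normalization in Section 6 is borrowed from Martin boundary theory.

## 2. Setting and results

Let $S$ be a measurable space and $\mathbb E$ the set of measurable functions $S\to[0,\infty]$, ordered pointwise. Functions on $S$ and subsets of $S$ are measurable, except that the countable set $Z$ below need not be. We use $0\cdot\infty=0$.

A **transformer** is a map $\Phi:\mathbb E\to\mathbb E$, together with a sub-Markov kernel $Q$, such that:

* **(T1)** $\Phi$ is monotone and preserves suprema of increasing sequences.
* **(T2)** $\Phi(h+c)\le\Phi(h)+c$ for constants $c\ge0$.
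* **(T3)** If $h=h'$ holds $Q(x,\cdot)$-a.e., then $\Phi h(x)=\Phi h'(x)$.

Write $g=\operatorname{lfp}\Phi=\sup_n\Phi^n(0)$. Call $\Phi$ **concave** if
$$\Phi(\lambda h+(1-\lambda)h')\ge\lambda\Phi h+(1-\lambda)\Phi h'\qquad(0<\lambda<1).$$
Call it **affine** if $\Phi h=b+Ph$ with $b\in\mathbb E$ and $P$ a sub-Markov kernel. In that case we take $Q=P$. A set $A$ is **absorbing** if $Q(x,S\setminus A)=0$ for all $x\in A$.

**Programs give transformers.** Without nondeterminism, $\mathrm{wp}[C]$ is integration against a sub-Markov kernel, so (1) is affine. Binary demonic and angelic choice are interpreted by $\min$ and $\max$. Transformers are closed under:

* composition, with kernel $Q_1Q_2$;
* $\min$, $\max$ and state-dependent convex combinations, with kernel $(Q_1+Q_2)/2$;
* suprema of increasing sequences, with kernel $\sum_{n\ge1}2^{-n}Q_n$.

All these operations except $\max$ preserve concavity. An inner loop is the increasing supremum of its unrollings. By structural induction, (1) is always a transformer, and it is concave if $C$ has no angelic choice. The same holds with nonnegative costs, and hence for expected runtimes.

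**Definition.** A **strict subinvariant** of $\Phi$ with **margin** $\delta>0$ is a bounded $L\in\mathbb E$ such that
$$L+\delta\le\Phi(L)\quad\text{on }\{L>0\}.$$
In particular, $L\le\Phi(L)$ everywhere.

* A **value certificate** is a pair $I,W:S\to[0,\infty)$ such that $L_M=(I-W/M)^+$ is a strict subinvariant for every integer $M\ge1$.
* An **infinity certificate** is a triple $H:S\to[0,\infty)$, $W:S\to\mathbb R$, $N:S\to\{1,2,\dots\}$ such that $L_M=[N\le M](MH-W)^+$ is a strict subinvariant for every integer $M\ge1$.

Equivalently, for some scalar sequence $c(M)>0$ one checks the single inequality
$$L_M(x)\le\min\bigl\{c(M),\ \bigl(\Phi L_M(x)-1/c(M)\bigr)^+\bigr\}\qquad\text{for all }x,M.$$
A universally quantified level with scalar moduli also appears in the AST rules of [4, 11]. There is no separate termination or integrability premise.

**Theorem 1 (soundness).** *For any transformer, a value certificate implies $I\le g$. An infinity certificate implies $g=\infty$ on $\{H>0\}$.*

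**Theorem 2 (exact completeness).**

*(a) Let $\Phi$ be concave, let $F$ be an absorbing set on which $g$ is finite, and let $\mu$ be a probability measure with $\mu(F)=1$. There is a value certificate with $I=g$ $\mu$-a.e.*

*(b) Let $\Phi$ be affine and let $Z$ be a countable set of states at which $g=\infty$. There is an infinity certificate with $H>0$ on $Z$.*

The certificate inequalities hold at every state, with no exceptional null set.

For affine $\Phi$, the set $\{g<\infty\}$ is absorbing because $Pg\le g$. Taking $\mu$ to be a point mass, or $Z$ a singleton, we obtain the following consequence. **For every loop of [2], every postexpectation and every initial state, one certificate proves the exact value as a lower bound.**

With demonic choice the same holds whenever $g$ is finite everywhere, for example for termination probabilities. If $S$ is countable, take $\mu$ with full support in $F$ and $Z=\{g=\infty\}$. Each certificate then covers all the relevant initial states at once.

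For the negative result we allow much more general templates. A **$d$-dimensional template proof at $z$** consists of strict subinvariants $L_M$ with $L_M(z)\to g(z)$, a map $V:S\to\mathbb R^d$, and vectors $c_M\in\mathbb R^d$, such that for every state $x$,
$$L_M(x)=\langle c_M,V(x)\rangle^+\quad\text{for all sufficiently large }M.$$
The threshold may depend on $x$, so arbitrary guards exhausting $S$ are allowed. Theorem 2 gives such proofs with $d=2$.

**Theorem 3 (impossibility).** *In each of the following cases there are a transformer on a countable space and a state $z$ with no template proof of any finite dimension:*

*(a) $\Phi$ is a minimum of two affine transformers and $g(z)=\infty$;*

*(b) $\Phi$ is a maximum of two affine transformers and $g\le1$;*

*(c) $\Phi$ is a maximum of two affine transformers and $g(z)=\infty$.*

## 3. Soundness and basic lemmas

**Lemma 4.** *Let $L\le c$ be a strict subinvariant with margin $\delta$.*

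*(a) $L\le\Phi^n(0)$ for all $n\ge c/\delta$. In particular, $L\le g$.*

*(b) Suppose $L'\in\mathbb E$ satisfies $\{L'>0\}\subseteq\{L>0\}$ and $|L'-L|\le\delta/3$. Then $L'$ is a strict subinvariant with margin $\delta/3$.*

*Proof.* (a) We show $L\le\Phi^n(0)+(c-n\delta)^+$ by induction. The case $n=0$ is clear. Where $L>0$, (T1) and (T2) give
$$L\le\Phi L-\delta\le\Phi^{n+1}(0)+(c-n\delta)^+-\delta\le\Phi^{n+1}(0)+(c-(n+1)\delta)^+.$$

(b) We have $\Phi L\le\Phi L'+\delta/3$. So on $\{L'>0\}$,
$$L'+\delta/3\le L+2\delta/3\le\Phi L-\delta/3\le\Phi L'.\qquad\square$$

*Proof of Theorem 1.* By Lemma 4a, $L_M\le g$. Let $M\to\infty$. $\square$

A **reference measure** is a probability measure $\nu$ with $\nu Q\ll\nu$. Any probability measure $\mu$ generates one, namely the normalization of $\sum_{i\ge0}4^{-i}\mu Q^i$. It satisfies $\mu\ll\nu$, and it is carried by every absorbing set that carries $\mu$.

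**Lemma 5.** *Let $\nu$ be a reference measure.*

*(a) If $h=h'$ $\nu$-a.e., then $\Phi h=\Phi h'$ $\nu$-a.e.*

*(b) Every $\nu$-conull set contains a $\nu$-conull absorbing set.*

*(c) If $A$ is absorbing, then $\Phi(1_Ah)=\Phi h$ on $A$. Hence multiplication by $1_A$ preserves strict subinvariants and their margins.*

*Proof.* If $B$ is conull, then $Q(x,S\setminus B)=0$ for $\nu$-a.e. $x$. With (T3) this gives (a). For (b), start from a conull set $B_0$ and put $B_{i+1}=\{x\in B_i:Q(x,S\setminus B_i)=0\}$. Each $B_i$ is conull, and $\bigcap_iB_i$ is absorbing. Part (c) is immediate from (T3). $\square$

For a transformer $\Psi$, an integer $n\ge1$ and a set $E$, define
$$\Psi_{n,E}(h)=1_E\min\{n,(\Psi h-1/n)^+\},\qquad K(\Psi,n,E)=(\Psi_{n,E})^n(0).$$

**Lemma 6.** *Let $u=\operatorname{lfp}\Psi$.*

*(a) $K(\Psi,n,E)$ is a strict subinvariant of $\Psi$ with margin $1/n$. It vanishes off $E$ and is monotone in $n$ and $E$. Moreover, $K(\Psi,n,S)\uparrow u$.*

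*(b) Let $\nu$ be a reference measure with $u<\infty$ $\nu$-a.e., and let $\varepsilon>0$. For all sufficiently large $n$, every $E$ with $\nu(E^c)\le2^{-n}$ satisfies*
$$\nu\{u-K(\Psi,n,E)>\varepsilon\}\le\varepsilon.$$

*Proof.* The expression $\Psi_{n,E}(h)$ is monotone in $n$, $E$ and $h$. So the iterates of $0$ increase, and $K=K(\Psi,n,E)$ satisfies $K\le\Psi_{n,E}(K)$. This gives all of (a) except the limit.

Suppose $F_n\uparrow F$. By (T1) and induction on $i$,
$$(\Psi_{n,F_n})^i(0)\uparrow(1_F\Psi)^i(0)\qquad(n\to\infty).$$
For $n\ge i$ we have $(\Psi_{n,F_n})^i(0)\le K(\Psi,n,F_n)\le\operatorname{lfp}(1_F\Psi)$. Therefore
$$K(\Psi,n,F_n)\uparrow\operatorname{lfp}(1_F\Psi).\tag{2}$$
Taking $F_n=S$ finishes (a).

Suppose (b) fails for infinitely many $n$. Choose a violating set $E_n$ for each of these, and put $E_n=S$ otherwise. The sets $F_n=\bigcap_{m\ge n}E_m$ increase to a conull set $F$. By Lemma 5a and induction, $(1_F\Psi)^i(0)=\Psi^i(0)$ a.e., so $\operatorname{lfp}(1_F\Psi)=u$ a.e. Since
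$$K(\Psi,n,F_n)\le K(\Psi,n,E_n)\le u,$$
(2) shows that $K(\Psi,n,E_n)\to u$ a.e., and hence in measure. This contradicts the choice of the $E_n$. $\square$

We can now make the link with guard strengthening precise. The AST criterion of [2] asks for $n_0$ and $p<1$ such that, from every state, the loop runs for more than $n_0$ iterations with probability at most $p$.

**Proposition 7.** *Let $\Phi$ be as in (1), without nondeterminism. Let $L$ be a strict subinvariant and put $\varphi'=\varphi\wedge(L>0)$. Then $L$ is a strict subinvariant for* `while (φ′) {C}` *with respect to $[\neg\varphi]f$. If $C$ is AST, this loop meets the AST criterion of [2].*

*Consequently, every loop with an AST body has an increasing sequence of strengthenings that meet the criterion and whose lower bounds converge to $g$ at every state.*

*Proof.* The new transformer is $h\mapsto[\neg\varphi]f+P'h$, where $P'h=[\varphi']\,\mathrm{wp}[C](h)$. It agrees with $\Phi$ at all states of $\{L>0\}$. This proves the first claim.

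Let $L\le c$ have margin $\delta$, and put $R=(c-L)/\delta$. If $C$ is AST, then $P'1=[\varphi']$, and strictness gives $[\varphi']+P'R\le R$. The expected number of iterations is therefore
$$\sum_{n\ge0}(P')^n[\varphi']\le R\le c/\delta.$$
Markov's inequality gives the criterion. For the last claim take $L=K(\Phi,n,S)$ and apply Lemma 6a. $\square$

Thus a value certificate describes the strengthened guards $\varphi\wedge(W<MI)$, their lower bounds and, for AST bodies, their termination proofs.

## 4. The approximation lemma

The key step is to choose strict subinvariants so that, on the support of each, the total error of all later ones is smaller than its margin.

Egorov's theorem does not give this directly. Removing a bad set from one support changes that approximant, which can spoil its accuracy on the earlier supports. We resolve this circularity by a fixed-point construction on sequences of sets.

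**Lemma 8.** *Let $\Psi_1,\Psi_2,\dots$ be transformers with a common kernel $Q$, and let $\nu$ be a reference measure. Suppose that the functions $u_k=\operatorname{lfp}\Psi_k$ are finite a.e. and converge in $\nu$-measure to $H:S\to[0,\infty)$. Then there are*

* *indices $k_1<k_2<\cdots$ and margins $\delta_1\ge\delta_2\ge\cdots>0$,*
* *sets $E_1\subseteq E_2\subseteq\cdots$ with conull union, and*
* *strict subinvariants $K_j$ of $\Psi_{k_j}$, with margin $\delta_j$ and vanishing off $E_j$,*

*such that for every $M\ge1$,*
$$\sum_{j>M}|K_j-H|\le\delta_M/3\quad\text{everywhere on }E_M.\tag{3}$$

*Proof.* **Step 1: parameters.** We choose $k_j,n_j$ recursively, starting from $k_1=n_1=1$. Write
$$\delta_j=1/n_j,\qquad\theta_j=2^{-n_j},\qquad\eta_j=2^{-j}\delta_j/3,\qquad B_j(E)=K(\Psi_{k_j},n_j,E).$$
Given $k_j$ and $n_j$, choose $k_{j+1}>k_j$ with
$$\nu\{|u_{k_{j+1}}-H|>\eta_j/2\}\le\theta_j/4.$$
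Then use Lemma 6b to choose $n_{j+1}>n_j$ such that $\nu(E^c)\le\theta_{j+1}$ implies
$$\nu\{u_{k_{j+1}}-B_{j+1}(E)>\eta_j/2\}\le\theta_j/4.$$
Define
$$\Gamma_j(E)=E\cap\{u_{k_{j+1}}\le H+\eta_j\}\cap\{B_{j+1}(E)\ge H-\eta_j\}.$$
The map $\Gamma_j$ is monotone. Since $B_{j+1}(E)\le u_{k_{j+1}}$,
$$|B_{j+1}(E)-H|\le\eta_j\quad\text{on }\Gamma_j(E).\tag{4}$$
The choice of parameters also gives
$$\nu(E^c)\le\theta_{j+1}\ \Longrightarrow\ \nu(\Gamma_j(E)^c)\le\theta_{j+1}+\theta_j/2\le\theta_j.\tag{5}$$

**Step 2: consistent supports.** For countable ordinals $\alpha$ define, simultaneously for all $j$,
$$E_j^0=S,\qquad E_j^{\alpha+1}=\Gamma_j(E_{j+1}^\alpha),\qquad E_j^\lambda=\bigcap_{\alpha<\lambda}E_j^\alpha\quad(\lambda\text{ a limit}).$$
These sets are measurable. They decrease in $\alpha$, by transfinite induction and monotonicity of the $\Gamma_j$. They satisfy $\nu((E_j^\alpha)^c)\le\theta_j$, by (5) at successors and by continuity of $\nu$ at countable limits.

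The real number $\sum_j2^{-j}\nu(E_j^\alpha)$ is nonincreasing in $\alpha$, so it cannot strictly decrease at uncountably many steps. Hence there is a countable $\alpha$ such that $E_j^\alpha\setminus E_j^{\alpha+1}$ is null for every $j$.

**Step 3: removing the null sets.** By Lemma 5b, choose a conull absorbing set $A$ disjoint from all these differences. Put
$$E_j=A\cap E_j^\alpha,\qquad K_j=1_A\,B_j(E_j^\alpha).$$
By Lemmas 5c and 6a, $K_j$ is a strict subinvariant of $\Psi_{k_j}$ with margin $\delta_j$, and it vanishes off $E_j$. We have
$$E_j\subseteq A\cap\Gamma_j(E_{j+1}^\alpha)\subseteq E_{j+1},$$
and $\nu(E_j^c)\le\theta_j\to0$. By (4), $|K_{j+1}-H|\le\eta_j$ on $E_j$. Since $\sum_{j\ge M}\eta_j\le\delta_M/3$, this proves (3). $\square$

## 5. Finite values: proof of Theorem 2a

Let $\nu$ be the reference measure generated by $\mu$, so that $\nu(F)=1$. Apply Lemma 8 with $\Psi_k=\Phi$ for all $k$ and $H=1_Fg$. By Lemma 5c we may replace $E_j$ by $E_j\cap F$ and $K_j$ by $1_FK_j$. Put
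$$E=\bigcup_jE_j,\qquad I=1_E\,g,\qquad W=\sum_{j\ge1}(I-K_j).$$
Every summand is nonnegative by Lemma 4a, and vanishes off $E$. By (3), $W$ is finite. Also $I=g$ $\mu$-a.e.

Fix $M$ and let $L=\frac1M\sum_{j\le M}K_j$. At a state where $L>0$, some $K_j$ with $j\le M$ is positive. At that state, concavity gives
$$\Phi L\ge\frac1M\sum_{j\le M}\Phi K_j\ge L+\frac{\delta_M}{M}.$$
So $L$ is a strict subinvariant with margin $\delta_M/M$, and it vanishes off $E_M$. Now
$$I-\frac WM=L-\frac1M\sum_{j>M}(I-K_j).$$
Hence $L_M=(I-W/M)^+$ satisfies $L_M\le L$. It also satisfies $L_M\ge L-\delta_M/(3M)$: on $E_M$ by (3), and off $E_M$ because $L=0$ there. By Lemma 4b, $L_M$ is a strict subinvariant. $\square$

## 6. Infinite values: proof of Theorem 2b

The idea is that an infinite value lets an arbitrarily small fraction of the reward $b$ support approximately the same function $H$. Adding $M$ such approximants gives a lower bound that grows like $MH$.

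We use the following result of Delbaen and Schachermayer [12, Lemma A1.1].

> If $U_k$ are finite nonnegative measurable functions on a probability space, there are finite convex combinations $U_k'\in\operatorname{conv}\{U_k,U_{k+1},\dots\}$ that converge a.e. to a $[0,\infty]$-valued limit.

Let $\mathcal C_k$ be the set of bounded $T\in\mathbb E$ such that
$$T\le\gamma\,(2^{-k}b+PT)\quad\text{for some }\gamma\in(0,1).$$
These sets are convex, contain $0$, and decrease with $k$. They are closed under multiplication by indicators of absorbing sets.

**Step 1: one state.** Fix $z$ with $g(z)=\infty$. For $n\ge2$ put $\gamma_n=1-1/n$ and
$$R_n=\sum_{i\ge0}\gamma_n^{i+1}P^i\min(b,n).$$
Then $R_n$ is bounded and $R_n=\gamma_n(\min(b,n)+PR_n)$. In particular, $PR_n\le2R_n$. By monotone convergence, $R_n\uparrow\sum_iP^ib=g$.

For each $k$, choose $n$ with $R_n(z)\ge2^k$ and put $U_k=R_n/R_n(z)$. Then
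$$U_k\in\mathcal C_k,\qquad U_k(z)=1,\qquad P^iU_k(z)\le2^i.$$
Let $\nu_z$ be the reference measure generated by the point mass at $z$. We get $\int U_k\,d\nu_z\le\sum_i4^{-i}2^i=2$.

The quoted lemma gives $U_k'\in\mathcal C_k$, with $U_k'(z)=1$, that converge $\nu_z$-a.e. The limit is finite a.e. by Fatou's lemma. By Lemma 5b there is a $\nu_z$-conull absorbing set $A_z$ on which they converge to a finite limit. Being conull, $A_z$ contains $z$. Thus the functions $1_{A_z}U_k'\in\mathcal C_k$ converge *everywhere* to a finite function $H_z$ with $H_z(z)=1$.

**Step 2: countably many states.** We may assume $Z\ne\emptyset$. Enumerate it as $z_1,z_2,\dots$, with repetitions if necessary. Let $\nu$ be the reference measure generated by the distribution that picks $z_i$ with probability $2^{-i}$. Every $\nu$-conull set contains $Z$.

Choose $0<a_i\le2^{-i}$ with $\nu\{a_iH_{z_i}>2^{-i}\}\le2^{-i}$. By the Borel–Cantelli lemma, $\sum_ia_iH_{z_i}$ is finite a.e. Let $H$ be this sum where it is finite, and $0$ elsewhere. Then $H>0$ on $Z$.

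The closure of $\mathcal C_k$ under convergence in $\nu$-measure is convex. It contains $0$ and every $H_{z_i}$. It therefore contains the partial sums of the series, and hence $H$. So we can choose $T_k\in\mathcal C_k$ with $T_k\to H$ in $\nu$-measure.

**Step 3: $T_k$ is a least fixed point.** Define
$$\Psi_k(h)=\min\{T_k,\ 2^{-k}b+Ph\},$$
which is a transformer with kernel $P$. Let $u=\operatorname{lfp}\Psi_k$ and $v=T_k-u\ge0$. Where $v>0$ we have $u=2^{-k}b+Pu$, and therefore
$$T_k\le\gamma(u+Pv)\le u+\gamma Pv.$$
So $v\le\gamma Pv$ everywhere. As $v$ is bounded and $\gamma<1$, we get $v=0$. Thus $\operatorname{lfp}\Psi_k=T_k$, and Lemma 8 applies.

**Step 4: the certificate.** Take $K_j,E_j,\delta_j$ from Lemma 8, and let $E^+=\bigcup_j\{K_j>0\}$. For $z\in Z$, (3) gives $K_j(z)\to H(z)>0$. Hence $Z\subseteq E^+$. On $E^+$ define
$$N=\min\{j:K_j>0\},\qquad W=\sum_{j\ge1}(H-K_j).$$
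The series converges absolutely by (3). Off $E^+$, put $W=0$ and $N=1$, and redefine $H=0$.

Fix $M$ and let $L=\sum_{j\le M}K_j$. Since $k_j\ge j$, we have $K_j\le2^{-j}b+PK_j$, with slack at least $\delta_j$ where $K_j>0$. Summing over $j\le M$ gives
$$L+\delta_M\le b+PL\quad\text{on }\{L>0\}.$$
So $L$ is a strict subinvariant of $\Phi$ with margin $\delta_M$.

The function $L_M=[N\le M](MH-W)^+$ vanishes off $\{L>0\}$. On $\{L>0\}\subseteq E_M$,
$$|MH-W-L|=\Bigl|\sum_{j>M}(H-K_j)\Bigr|\le\delta_M/3.$$
Hence $|L_M-L|\le\delta_M/3$ everywhere. By Lemma 4b, $L_M$ is a strict subinvariant. $\square$

## 7. Limits of completeness

### Proof of Theorem 3

We use one observation.

$(\ast)$ Let $a_1(M),\dots,a_{d+1}(M)$ be eventually positive sequences with $a_{i+1}/a_i\to0$. They cannot all be eventually of the form $\langle c_M,v_i\rangle$ with $c_M,v_i\in\mathbb R^d$.

Indeed, a linear dependence among the $v_i$ would give one among the $a_i$. Dividing by the first $a_i$ with a nonzero coefficient and letting $M\to\infty$ gives a contradiction.

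**(a)** Take states $z_i$ for $i\ge1$, and $y_{i,n}$ for $i\ge0$, $n\ge1$. Put
$$\begin{aligned}
\Phi h(z_i)&=\min\{1+h(z_{i+1}),\ h(y_{i,1})\},\\
\Phi h(y_{0,n})&=1+h(y_{0,n+1}),\\
\Phi h(y_{i,n})&=\min\{1+h(y_{i,n+1}),\ h(y_{i-1,1})/n\}\qquad(i\ge1).
\end{aligned}$$
A sequence in $[0,\infty]$ with $t_n=1+t_{n+1}$ for all $n$ is identically $\infty$. Induction on $i$ therefore gives $g(y_{i,n})=\infty$, and then $g(z_1)=\infty$.

Suppose $(L_M)$ is a template proof at $z_1$, and put $a_i(M)=L_M(y_{i,1})$. Subinvariance gives, for all $i,n\ge1$,
$$L_M(z_1)\le i-1+a_i,\qquad a_{i+1}\le n-1+a_i/n.$$
The first inequality shows $a_i\to\infty$. The second then shows $a_{i+1}/a_i\to0$. Since $a_i=\langle c_M,V(y_{i,1})\rangle$ eventually, this contradicts $(\ast)$.

**(b)** Take states $o$, $z$, and $(m,i,n)$ for $1\le i\le m$ and $n\ge2$. Write $y_{m,i}=(m,i,2)$, with the conventions $y_{m,0}=o$ and $y_{m,m+1}=y_{m,m}$. Fix positive weights $w_{m,i}$, for $1\le i\le m$, with total sum $1$. Put
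$$X_{m,i,n}h=\tfrac1n\,h(y_{m,i-1})+\bigl(1-\tfrac1n-\tfrac1{n^2}\bigr)h(y_{m,i+1}),$$
$$\Phi h(o)=1,\qquad\Phi h(z)=\sum_{m,i}w_{m,i}\,h(y_{m,i}),\qquad\Phi h(m,i,n)=\max\{h(m,i,n+1),\ X_{m,i,n}h\}.$$
Since $\Phi1\le1$, we have $g\le1$.

For fixed $m$ and finite $h$, put $D_i=h(y_{m,i-1})-h(y_{m,i})$, so that $D_{m+1}=0$. Direct calculation gives
$$n\bigl(X_{m,i,n}h-h(y_{m,i})\bigr)=D_i-(n-1)D_{i+1}-h(y_{m,i+1})/n.\tag{6}$$
For $h=g$, the left side is at most $0$ for every $n$. So $D_{i+1}\le0$ implies $D_i\le1/n$ for all $n$, that is, $D_i\le0$. By downward induction all $D_i\le0$. Hence $g(y_{m,i})=1$ and $g(z)=1$.

Suppose $(L_M)$ is a $d$-dimensional template proof at $z$. Since $L_M\le1$ and $L_M(z)\le\sum w_{m,i}L_M(y_{m,i})$, we have $L_M(y_{m,i})\to1$ for $1\le i\le m$. Fix $m=d+1$. Take $h=L_M$, with margin $\delta$, where $M$ is so large that these $m$ values are at least $1/2$.

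Fix $i$. As $h$ is bounded, there is a first $n=n_i(M)\ge2$ with $h(m,i,n+1)<h(m,i,n)+\delta$. For this $n$ we have $h(m,i,n)\ge h(y_{m,i})>0$. Strictness at $(m,i,n)$ then forces $X_{m,i,n}h\ge h(y_{m,i})$. By (6),
$$D_i\ge(n_i-1)D_{i+1}+\frac1{2n_i}.$$
Downward induction gives $D_1,\dots,D_m>0$. In particular $L_M(o)\to1$, and so every $D_i\to0$. The last display now forces $n_i\to\infty$, and hence $D_{i+1}/D_i\to0$. But eventually
$$D_i=\langle c_M,\ V(y_{m,i-1})-V(y_{m,i})\rangle.$$
This contradicts $(\ast)$.

**(c)** Let $\Phi'$ agree with the transformer $\Phi$ of (b), except that $\Phi'h(o)=1+h(z)$. Let $g'=\operatorname{lfp}\Phi'$. At all states other than $o$, both transformers are positively homogeneous.

Suppose $t=g'(o)$ is finite. Then $g'/t$ is a fixed point of $\Phi$, so $g'(z)\ge t$. This gives $t\ge1+t$, which is absurd. Hence $g'(o)=\infty$, and $g'(z)\ge w_{1,1}\,g'(o)/2=\infty$.

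Suppose $(L_M)$ is a template proof for $\Phi'$ at $z$. Then $\tilde L_M=L_M/(1+L_M(o))$ is a strict subinvariant of $\Phi$, so $\tilde L_M\le1$. Together with subinvariance at $o$, this gives $|L_M(z)-L_M(o)|\le1$. Since $L_M(z)\to\infty$, it follows that $\tilde L_M(z)\to1$. After rescaling $c_M$, we have a template proof for $\Phi$ at $z$, contradicting (b). $\square$

### The other hypotheses of Theorem 2 are needed

**In (a), finiteness at the initial state alone is not enough.** Add states $v_n$, $n\ge1$, to the example of Theorem 3a, with
$$\Phi h(v_n)=\min\{2^{-n}+h(v_{n+1}),\ 4^{-n}h(z_1)\}.$$
Then $g(v_1)=1$. Every subinvariant satisfies $L(v_1)\le1-2^{1-n}+4^{-n}L(z_1)$ for all $n$. So a template proof at $v_1$ would have $L_M(z_1)\to\infty$, which we have excluded.

**In (a), "$\mu$-a.e." cannot be replaced by "everywhere".** On $S=[0,1]$, with $f=1$, consider

`while (x > 0) { if (x > 1/2) { x := 0 [1/2] x := 2x − 1 } else { x := 2x } }`.

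For $x>0$, let $s_n(x)$ count the ones among the first $n$ digits of the nonterminating binary expansion of $x$. Then $\Phi^{n+1}(0)(x)=1-2^{-s_n(x)}$, so $g=1$.

Suppose $(1,W)$ is a value certificate. By Lemma 4a there are integers $n(M)$ with $2^{-s_{n(M)}(x)}\le W(x)/M$ for all $x>0$. Choose $x$ whose $i$-th one occurs after position $n(4^i)$, for every $i$. Then $2^{-i}\le4^{-i}W(x)$ for all $i$, a contradiction.

**In (b), the countable set cannot be replaced by a set of full measure.** Let $S=(0,1]^{\{0,1,\dots\}}$ carry the uniform product measure $\mu$ and the shift $\tau$. Put
$$\Phi h(x)=2^{1/x_0}+\tfrac12h(\tau x).$$
Almost surely $x_n\le1/n$ infinitely often, so $g=\sum_n2^{-n+1/x_n}=\infty$ a.e. For any infinity certificate, dividing $L_M\le\Phi L_M$ by $M$ and letting $M\to\infty$ gives $H\circ\tau\ge2H$. Since $\tau$ preserves $\mu$, we get $\mu\{H>\varepsilon\}\le\mu\{H>2^n\varepsilon\}\to0$. So $H=0$ a.e.

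## 8. Examples

The values below are classical or elementary. The examples show that certificates can be short. In the first two, $L_M$ has finite support, so it suffices to check $L_M<\Phi L_M$ on that support.

**The three-dimensional random walk.** For the walk on $\mathbb Z^3$ stopped at $0$, with $f=1$, [2] obtains numerical lower bounds. Let $G(x)$ be the expected number of visits to $x$ by the unstopped walk started at $0$. Put
$$I=G/G(0),\qquad W=\sqrt I.$$
It is standard that $I$ is harmonic off $0$ and tends to $0$ at infinity. So $\{L_M>0\}=\{I>M^{-2}\}$ is finite.

Let $x\ne0$. By symmetry, assume $x_i>0$ for some $i$. By reflection, $G(x-e_i)-G(x+e_i)$ is the expected number of visits to $x-e_i$ before hitting the plane $\{y_i=x_i\}$, which is positive. So $I$ is not constant on the neighbours of $x$, and Jensen's inequality gives $PW(x)<W(x)$. Therefore $\Phi L_M(x)>I(x)-W(x)/M$. At the origin, $L_M=1-1/M<1=\Phi L_M$.

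Thus $(I,\sqrt I)$ is a value certificate. It is exact because $\Phi I=I$. At a neighbour of the origin it gives Pólya's constant $1-1/G(0)=0.3405\ldots$.

**A demonic walk.** Let $f=1$. While $n>0$, a demon chooses between a fair $\pm1$ step and a $\pm1$ step that goes up with probability $(n+2)/(2n+2)$. Take $I=1/(n+1)$ and $W=\sqrt I$.

Under the biased step, $I$ is harmonic, and Jensen's inequality gives strictness. Under the fair step, strictness follows because $t^{-1}-t^{-1/2}/M$ is strictly convex on $(0,M^2]$. At $n=0$ the slack is $1/M$. So $g\ge1/(n+1)$, with equality because $\Phi I=I$. Note that $W$ is not a supermartingale under the fair step.

**The St. Petersburg game.** Consider `while (a = 1) { a := 0 [1/2] s := 2s }` with $f=s$, where $a\in\{0,1\}$ and $s\ge1$ is an integer. With $k=\lfloor\log_2s\rfloor$, take
$$H=as/8,\qquad W=aks/8-(1-a)s/2,\qquad N=k+1.$$
Then $L_M$ is bounded. On its support, $\Phi L_M-L_M$ equals $s/2$ if $a=0$ and $s/8$ if $a=1$. This certifies $g=\infty$ whenever $a=1$.

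**The dummy swapper.** While $x\ne y$, this loop sets $x:=y$, swaps $x$ and $y$, or diverges, each with probability $1/3$. It is given in [2] as a loop for which every AST strengthening is trivial. For $f=1$, the pair $I=[x=y]+\frac12[x\ne y]$, $W=1$ is a value certificate with margin $1/(3M)$. It gives the exact termination probability.

## References

1. M. Hark, B. L. Kaminski, J. Giesl, J.-P. Katoen. Aiming low is harder: induction for lower bounds in probabilistic program verification. POPL 2020.
2. S. Feng, M. Chen, H. Su, B. L. Kaminski, J.-P. Katoen, N. Zhan. Lower bounds for possibly divergent probabilistic programs. OOPSLA 2023. arXiv:2302.06082.
3. K. Chatterjee, A. K. Goharshady, T. Meggendorfer, Đ. Žikelić. Sound and complete certificates for quantitative termination analysis of probabilistic programs. CAV 2022.
4. R. Majumdar, V. R. Sathiyanarayana. Sound and complete proof rules for probabilistic termination. POPL 2025. arXiv:2404.19724.
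5. A. Abate, M. Giacobbe, S. Ichtchenko, D. Roy. Complete ω-regular supermartingale certificates. LICS 2026. arXiv:2605.21134.
6. S. Kura, H. Unno, T. Tsukada. Supermartingales for unique fixed points: a unified approach to lower bound verification. PLDI 2026. arXiv:2504.04132.
7. A. Bahari Kordabad, R. Majumdar, M. H. Mamduhi, S. Soudjani. Complete certificates for temporal specifications on stochastic differential equations. arXiv:2611.41713, 2026.
8. A. Bahari Kordabad, R. Majumdar, V. R. Sathiyanarayana, S. Soudjani. Complete certificates for long-run average costs. arXiv:2611.36435, 2026.
9. J.-F. Mertens, E. Samuel-Cahn, S. Zamir. Necessary and sufficient conditions for recurrence and transience of Markov chains, in terms of inequalities. J. Appl. Probab. 15, 1978.
10. T. Takisaka, Y. Oyabu, N. Urabe, I. Hasuo. Ranking and repulsing supermartingales for reachability in probabilistic programs. ATVA 2018. arXiv:1805.10749.
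11. A. McIver, C. Morgan, B. L. Kaminski, J.-P. Katoen. A new proof rule for almost-sure termination. POPL 2018.
12. F. Delbaen, W. Schachermayer. A general version of the fundamental theorem of asset pricing. Math. Ann. 300, 1994.
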